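\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Kc}{K^{cyc}}
\newcommand{\Ki}{K_\infty}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\qb}{\overline{\mathbb{Q}}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\la}{\Lambda}
\newcommand{\g}{\mathcal{G}}
\newcommand{\gf}{\mathfrak{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\G}{\operatorname{Gal}}
\newcommand{\hm}{\operatorname{Hom}}
\newcommand{\fit}{\operatorname{Fitt}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{con}{Conjecture}

\begin{document}

\title{Greenberg's Conjecture and Logarithmic Class Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23; Secondary 11J81, 11R37}

\begin{abstract}
Greenberg's pseudo-null conjecture says that the characteristic power series of the unramified Iwasawa module over $\Kt$, the compositum of the $\zp$-extensions of a number field $K$, is a unit. Using the recently announced algebraic independence of $p$-adic logarithms, we show that this series has no zero of finite order, and that its constant term divides the degree over $\Kt$ of the logarithmic class field of $K$. This holds for odd $p$ and every $K$ with a complex place, apart from certain quadratic extensions of totally real fields of degree divisible by $p$. With the same exceptions, the conjecture follows whenever the logarithmic class field lies in $\Kt$, and in particular for $p$-rational fields.
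\end{abstract}

\maketitle

\section{Greenberg's conjecture}

Iwasawa theory measures the growth of class groups in a tower of number fields by a power series. Greenberg has predicted that for the largest tower with Galois group $\zp^d$ this series is trivial. In this section we recall the prediction and state a bound, valid for nearly all number fields, on how far it can fail.

Throughout, $p$ is an odd prime and $K$ is a number field which is not totally real. Three fields will appear constantly:
\begin{itemize}
\item $\Kc$, the cyclotomic $\zp$-extension of $K$;
\item $\Kt$, the compositum of the $\zp$-extensions of $K$;
\item $K^+$, the maximal totally real subfield of $K$.
\end{itemize}
Put $\Gamma=\G(\Kt/K)$ and $\la=\zp[[\Gamma]]$. Let $X$ be the Galois group of the maximal unramified abelian pro-$p$-extension of $\Kt$. It is a finitely generated torsion $\la$-module \cite{Gr73}, and we fix a generator $f$ of its characteristic ideal. A character $\chi$ of $\Gamma$ gives a value $f(\chi)$. The value $f(1)$ at the trivial character is the constant term of $f$.

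\begin{con}[\cite{Gr01}, Conjecture 3.5]
The module $X$ is pseudo-null. Equivalently, $f(1)$ is a $p$-adic unit.
\end{con}

Minardi \cite{Mi} proved this for imaginary quadratic fields of class number prime to $p$. Itoh \cite{It} and Fujii \cite{Fu} extended his method to CM fields in which $p$ splits completely, again with class number prime to $p$ and with a condition on $K^+$. There are criteria for complex cubic fields \cite{Ka} and for some quartic fields \cite{Ta}; see also \cite{NQD}. McCallum \cite{Mc} and Marshall \cite{Ma} studied $\q(\zeta_p)$ and its cyclotomic tower when the $p$-class group is cyclic, and Sharifi \cite{Sh} verified the conjecture for $\q(\zeta_p)$ with $p<1000$.

Our aim is a result which does not depend on the size of the class group, on the way $p$ splits, or on the presence of roots of unity. For a $\zp$-extension $\Ki/K$, let $\Ki'$ be the largest abelian pro-$p$-extension of $K$ which contains $\Ki$ and is, over $\Ki$, unramified and completely split at the primes above $p$. Call $\Ki$ \textit{admissible} if $\Ki'/\Ki$ is finite and no prime above $p$ splits completely in $\Ki/K$. Set
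\[g(\Ki)=[\Ki'\Kt:\Kt].\]
We will see that $\Kc$ is admissible. The field $K^{lc}=(\Kc)'$ is the \textit{logarithmic class field} of $K$, and $\G(K^{lc}/\Kc)$ is Jaulent's logarithmic class group \cite{Ja}.

Call $K$ \textit{exceptional} if all of the following hold: $[K:K^+]=2$; some prime above $p$ does not split in $K/K^+$; and every prime above $p$ splits in the first layer of $\Kc/K$. The last condition makes every local degree above $p$ divisible by $p$. So a field of degree prime to $p$ is never exceptional.

We rely on one deep result. Let $\log$ be the logarithm on $\qb_p^\times$ with $\log p=0$.

\begin{thm}[\cite{OAI}, Theorem 1.1]\label{ai}
Logarithms of algebraic numbers in $\qb_p^\times$ which are linearly independent over $\q$ are algebraically independent.
\end{thm}

This is the weak $p$-adic Schanuel conjecture, whose proof was announced by OpenAI in 2026. We take the statement from \cite[Conjecture 3.1]{Shi} and have not checked the proof. A reader who prefers may regard it as a standing hypothesis. It enters only through Lemma~\ref{dict}. Our main result is

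\begin{thm}\label{main}
Suppose $K$ is not exceptional. Then
\begin{enumerate}
\item $f(\chi)\neq 0$ for every character $\chi$ of $\Gamma$ of finite order;
\item $f(1)$ divides $g(\Ki)$ for every admissible $\zp$-extension $\Ki/K$.
\end{enumerate}
In particular $f$ has at most $v_p([K^{lc}\Kt:\Kt])$ irreducible factors, and Greenberg's conjecture holds for $K$ if $K^{lc}\subset\Kt$.
\end{thm}

The elementary bound for $f(1)$ is the order of the coinvariants $X_\Gamma$, which are often infinite. Theorem~\ref{main} replaces it by a finite invariant of abelian class field theory, to which a class field contained in $\Kt$ contributes nothing, however large it is.

We record a Galois theoretic consequence. Let $\Omega_K$ be the maximal pro-$p$-extension of $K$ unramified outside $p$, with Galois group $\g_K$. The field $K$ is \textit{$p$-rational} if $\g_K$ is a free pro-$p$-group. Assim and Boughadi \cite[Section 5]{AB} ask whether such fields satisfy Greenberg's conjecture. This was known when $\zeta_p\in K$.

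\begin{cor}\label{rat}
If $K$ is $p$-rational and not exceptional, then Greenberg's conjecture holds for $K$ and for each of its finite extensions in $\Omega_K$.
\end{cor}

We do not settle the conjecture in general. It remains open for the exceptional fields, and for fields with $g(\Ki)>1$ for all $\Ki$, where we obtain only the stated bound.

Several ideas in the proof have earlier sources. Confining the zeros of $f$ to characters of finite order goes back to Minardi. McCallum and Marshall use the principal ideal theorem when the Hilbert class field lies in $\Kt$; we use instead the determinant in its classical proof. Passing from a jump locus to its tangent directions is a device of Green and Lazarsfeld \cite{GL}, and the word ``resonant'' is borrowed from that subject. Specializing algebraically independent logarithms is the standard route to the conjectures of Leopoldt and Gross--Kuz'min (see \cite{Da}).

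The paper is arranged as follows. Section~2 deduces part (2) of Theorem~\ref{main} from part (1), and shows what a zero of finite order would produce. Section~3 turns this into linear algebra over a finite group, which is carried out in Section~4. Section~5 finishes the proof and gives the applications.

\section{Auxiliary modules}

Write $C=\qb_p$, and let $S$ be the set of primes of $K$ above $p$. Homomorphisms and cocycles are continuous. We use the following notation.
\vspace{.1in}

\begin{tabular}{lll}
$L'_\infty$ & & the maximal unramified abelian pro-$p$-extension of $\Kt$\\
 & & in which the primes above $p$ split completely\\
$X'$ & & the Galois group of $L'_\infty/\Kt$\\
$\gf$ & & the Galois group of $L'_\infty/K$\\
$\gf_v$ & & a decomposition group of $v\in S$ in $\gf$\\
$\Gamma_v$ & & the decomposition group of $v$ in $\Gamma$
\end{tabular}
\vspace{.1in}

The group $\gf_v$ maps isomorphically to $\Gamma_v$, so it is abelian. Corollary~\ref{dec} below, which does not depend on this section, shows that each $\Gamma_v$ has rank at least 2. The kernel of $X\to X'$ is a quotient of $\bigoplus_v\zp[[\Gamma/\Gamma_v]]$, so it is pseudo-null, and $f$ also generates the characteristic ideal of $X'$.

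Let $\cA$ be the Alexander module of $\gf\to\Gamma$. This is the compact $\la$-module generated by symbols $dh$, for $h\in\gf$, subject to $d(h_1h_2)=dh_1+h_1\,dh_2$. We have $\cA_\Gamma=\gf^{ab}$ and an exact sequence
\begin{equation}\label{alex}
0\longrightarrow X'\longrightarrow\cA\longrightarrow I_\Gamma\longrightarrow 0,
\end{equation}
where $I_\Gamma$ is the augmentation ideal and $dh\mapsto h-1$ (see \cite[\S 5.6]{NSW}). Since $\gf_v$ is abelian,
\begin{equation}\label{comm}
(z-1)\,dy=(y-1)\,dz\qquad(y,z\in\gf_v).
\end{equation}
Let $\cM$ be obtained from $\cA$ by adjoining a generator $m_v$ for each $v\in S$, with the relations $dy=(y-1)m_v$ for $y\in\gf_v$.

\begin{lem}\label{fitt}
The Fitting ideals $\fit_1(\cA)$ and $\fit_1(\cM)$ lie in $f\la$.
\end{lem}

\textbf{Proof}: It suffices to localize at a prime $\mathfrak p$ of height one. Each $\Gamma_v$ contains a $z$ with $z-1\notin\mathfrak p$. Hence $\cM_{\mathfrak p}=\cA_{\mathfrak p}$ by (\ref{comm}), and $\cA_{\mathfrak p}\simeq X'_{\mathfrak p}\oplus\la_{\mathfrak p}$ by (\ref{alex}). The first Fitting ideal of this module is $f\la_{\mathfrak p}$. $\Box$

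\begin{thm}\label{div}
Suppose $f$ vanishes at no character of finite order. Then $f(1)$ divides $g(\Ki)$ for every admissible $\Ki$.
\end{thm}

\textbf{Proof}: We may assume $f$ is not a unit. Let $\gf_v^0$ be the subgroup of $\gf_v$ fixing $\Ki$, and choose $z_v\in\gf_v$ outside it. The quotient of $\gf^{ab}$ by all the $\gf_v^0$ is $\G(\Ki'/K)$. The corresponding quotient of $\Gamma$ is $\overline\Gamma=\G(\Ki'\cap\Kt/K)$. It has rank one, each $z_v$ has infinite order in it, and the kernel of $\G(\Ki'/K)\to\overline\Gamma$ has order $g=g(\Ki)$.

Let $R=\zp[[\overline\Gamma]]$. The element $z_v-1$ is not a zero divisor in $R$. The quotient $R/(z_v-1)$ is the group ring of a finite group, so by hypothesis $f$ is not a zero divisor there. Regular sequences in a Noetherian local ring may be permuted. Therefore $z=\prod_v(z_v-1)$ is not a zero divisor in $R/fR$.

Let $\cB$ be the quotient of $\cA\otimes_\la R$ by the $dy$ with $y\in\gf_v^0$, $v\in S$. By (\ref{comm}) these elements are killed by $z$, so the two modules agree once $z$ is inverted. Lemma~\ref{fitt} and the previous paragraph give $\fit_1(\cB)\subset fR$.

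Fix $w\in S$. Let $\Delta$ be the finite quotient of $\overline\Gamma$ by $z_w$, and put
\[\cC=(\cB/R\,dz_w)\otimes_R\zp[\Delta].\]
Only one relation has been added to $\cB$, so $\fit_0(\cC)\subset f\zp[\Delta]$. On the other hand, $\cC$ maps onto the augmentation ideal of $\zp[\Delta]$, whose annihilator is $\zp\nu$ with $\nu=\sum_{\delta\in\Delta}\delta$. So $\fit_0(\cC)\subset\zp\nu$. The coinvariants $\cC_\Delta$ are the quotient of $\G(\Ki'/K)$ by $z_w$, which has order $g|\Delta|$. Applying the augmentation, we find $\fit_0(\cC)=g\zp\nu$.

Thus $g\nu=fh$ for some $h\in\zp[\Delta]$. Every nontrivial character of $\Delta$ kills $\nu$ and not $f$, so it kills $h$. Hence $h=h_0\nu$ with $h_0\in\zp$, and $g=f(1)h_0$. $\Box$

\medskip
Now let $\chi$ be a character of $\Gamma$ of finite order. Let $L$ be the field it cuts out and $\gf_\chi=\G(L'_\infty/L)$. Let $Z_\chi$ be the space of homomorphisms $\theta:\G(\qb/L)\to C$ with $\theta(ghg^{-1})=\chi(g)\theta(h)$ for $g\in\G(\qb/K)$. Thus $Z_1=\hm(\Gamma,C)$.

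A cocycle $\gf\to C(\chi)$ restricts on $\gf_\chi$ to an element of $Z_\chi$, which is zero exactly when the cocycle is a coboundary. Since $L$ has finite class number, this happens if the cocycle vanishes on every $\gf_v\cap\gf_\chi$.

\begin{lem}\label{arc}
Suppose $f(\chi)=0$, and let $\Pi\subset Z_1$ be a plane. There is a nonzero $\Psi\in x\Pi[[x]]$ such that the character $\eta=\chi\exp\Psi:\Gamma\to C[[x]]^\times$ satisfies $f(\eta)=0$. Call $(b,(\beta_v)_{v\in S})$ a \emph{solution} if $b:\gf\to C[[x]](\eta)$ is a cocycle, $\beta_v\in C[[x]]$, and $b=(\eta-1)\beta_v$ on $\gf_v$. The reductions modulo $x$ of the solutions span a space of dimension at least $2$.
\end{lem}

\textbf{Proof}: If $\psi_1,\psi_2$ is a basis of $\Pi$, then $f(\chi\exp(x_1\psi_1+x_2\psi_2))$ is a power series without constant term. By the Newton--Puiseux theorem it vanishes along a formal arc, which gives $\Psi$. The solutions are the $\la$-linear maps $\cM\to C[[x]]$. Evaluating them on generators of $\cM$ identifies them with a saturated submodule of a free $C[[x]]$-module. This submodule has rank at least 2 because $\eta$ kills $\fit_1(\cM)$. $\Box$

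We call $(\eta-1,(1)_{v\in S})$ the \textit{trivial solution}.

\begin{lem}\label{tangent}
Suppose $\chi\ne1$ and $f(\chi)=0$. Every plane in $Z_1$ contains a $\psi\neq0$ with the following property. There are $\theta\in Z_\chi$ and constants $a_v$, not all zero, such that $\theta=a_v\psi$ on $\gf_v\cap\gf_\chi$ for all $v\in S$, and $a_v=0$ unless $\chi(\Gamma_v)=1$.
\end{lem}

\textbf{Proof}: Write $\Psi=x^e\psi+\cdots$ with $\psi\neq0$. Take a solution which modulo $x$ is not a multiple of the trivial one. On $\gf_v\cap\gf_\chi$ we have $b\equiv0\pmod{x^e}$. So if $b$ has order $i<e$ in $x$, its leading coefficient is a coboundary, and we can raise the order by subtracting a constant times $x^i$ times the trivial solution. We may therefore assume $b\equiv0\pmod{x^e}$. Let $\theta$ be the coefficient of $x^e$ in $b$, and let $a_v=\beta_v(0)$. These are not all zero, and the assertions are read off from $b=(\eta-1)\beta_v$. $\Box$

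\section{A linear formulation}

Fix $\chi$, and a finite Galois extension $F\subset C$ of $\q$ containing $L$. Let $G=\G(F/\q)$ and $H=\G(F/K)$, and view $\chi$ as a character of $H$. Let $\mathfrak P$ be the prime of $F$ given by $F\subset C$, with decomposition group $D$. We identify the double coset $D\tau H$ with the prime of $K$ below $\tau^{-1}\mathfrak P$. Write $e_D,e_G\in C[G]$ for the idempotents of $D$ and $G$, and $I$ for the augmentation ideal. Put
\[V_\chi=\{\theta:G\to C\ :\ \theta(\sigma h)=\chi(h)^{-1}\theta(\sigma)\text{ for }h\in H\},\]
with the action $(g\theta)(\sigma)=\theta(g^{-1}\sigma)$. This is the representation induced from $\chi$. Define $V_1$ in the same way. Products of functions are taken pointwise.

Let $c\in G$ be any complex conjugation. A function is \textit{odd} if $c\theta=-\theta$, and $V_\chi^-$, $V_1^-$ denote the spaces of odd functions. Call $\sigma\in G$ \textit{real} if $c\sigma H=\sigma H$, and \textit{complex} otherwise. Since $\chi$ has odd order, odd functions vanish at real $\sigma$. For complex $\sigma$, let
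\[\varphi_\sigma\in V_1^-,\qquad\theta_\sigma\in V_\chi^-\]
be the functions supported on $\sigma H\cup c\sigma H$ with value 1 at $\sigma$. There are $r=r_2(K)$ such pairs of cosets, and one $\sigma$ from each pair gives bases of $V_1^-$ and $V_\chi^-$. Any given $\sigma$ becomes complex after replacing $c$ by a conjugate.

A homomorphism $\theta:\G(\qb/F)\to C$ is determined by its values on the local units above $p$, under the reciprocity map. There it has the form $y\mapsto\sum_{\sigma\in G}\theta(\sigma)\log\sigma y$ for a unique function on $G$, which we also call $\theta$. In this way $Z_\chi\subset V_\chi$ and $Z_1\subset V_1$. The constant function 1 is a homomorphism $\kappa$ cutting out $\Kc$.

\begin{lem}\label{dict}
There is a point $(A,t)$ of $C[G]^\times\times e_DI$, generic over $\qb$, with the following properties.
\begin{enumerate}
\item $Z_1=C\cdot1\oplus A^{-1}V_1^-$, and $Z_\chi=A^{-1}V_\chi^-$ if $\chi\ne1$.
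\item The restriction of $\theta$ to the decomposition group at $\tau^{-1}\mathfrak P$ corresponds, linearly and injectively, to the vector
\[\theta[\tau]=\bigl(\theta|_{D\tau},\ (t\theta)(\tau)\bigr).\]
\end{enumerate}
\end{lem}

\textbf{Proof}: Let $\varepsilon$ be a Minkowski unit of $F$ fixed by $c$, and let $\pi$ be a generator of a power of $\mathfrak P$ fixed by $D$. Put
\[u=\sum_{\sigma\in G}\log(\sigma\varepsilon)\,\sigma^{-1},\qquad t=\sum_{\sigma\in G}\log(\sigma\pi)\,\sigma^{-1}.\]
The only rational linear relations among the $\log\sigma\varepsilon$ ($\sigma\in G/\langle c\rangle$) and the $\log\sigma\pi$ ($\sigma\in G/D$) are that each family has sum zero. By Theorem~\ref{ai}, $(u,t)$ is a generic point of $(1+c)I\times e_DI$. We can thus write $u=(1+c-2e_G)A$ with $(A,t)$ generic.

By class field theory, a function $\theta$ comes from a homomorphism exactly when it kills all the units $\tau^{-1}\varepsilon$, that is, when $u\theta=0$. This gives (1). The product formula for $\tau^{-1}\pi$ shows that on the completion at $\tau^{-1}\mathfrak P$ the homomorphism is
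\[y\longmapsto\sum_{\sigma\in D\tau}\theta(\sigma)\log\sigma y-(t\theta)(\tau)\,\frac{\operatorname{ord}(y)}{\operatorname{ord}(\tau^{-1}\pi)}.\]
This gives (2). $\Box$

We call $\theta[\tau]$ the \textit{row} of $\theta$ at $\tau$. The linear form
\[\ell_\tau(\theta)=\theta(\tau)-(e_D\theta)(\tau)+(t\theta)(\tau)\]
depends only on this row, and kills $\kappa$.

\begin{lem}\label{basis}
Let $\tau_1,\dots,\tau_r$ represent the pairs of complex cosets. The $\ell_{\tau_i}$ form a basis of the dual of $Z_1/C\kappa$, and of the dual of $Z_\chi$ if $\chi\neq1$.
\end{lem}

\textbf{Proof}: This is an open condition on $(A,t)$, defined over $\qb$. It holds at $A=1$, $t=e_D-e_G$, where $\ell_\tau$ is evaluation at $\tau$ on odd functions. $\Box$

\begin{cor}\label{dec}
Every $\Gamma_v$ has rank at least $2$, and $\Kc$ is admissible.
\end{cor}

\textbf{Proof}: Choose $c$ and $\tau_1$ with $D\tau_1H=v$. Then $\kappa$ is nonzero on $\Gamma_v$, while $\ell_{\tau_1}$ is a nonzero form on $Z_1$ which kills $\kappa$ and factors through restriction to $\Gamma_v$. This proves the first claim. A homomorphism $\G(K^{lc}/K)\to C$ is a multiple of $\kappa$ on each $\Gamma_v$. It is then killed by all the $\ell_\tau$, so it is a multiple of $\kappa$. $\Box$

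\medskip
For the rest of this section and all of the next, $\chi\neq1$, and $(A,t)$ is a variable point of $C[G]^\times\times e_DC[G]$. Rows are defined by the same formula as before. Say that $\psi\in V_1$ is \textit{resonant} at $(A,t)$ if there is a nonzero $D$-invariant $a\in V_\chi$ with
\begin{equation}\label{res}
(1+c)A(a\psi)=0\qquad\text{and}\qquad t(a\psi)=a\cdot t\psi.
\end{equation}
This is a closed condition on $(A,t,\psi)$, defined over $\qb$.

\begin{lem}\label{planes}
If $f(\chi)=0$, then for all $(A,t)$, every plane in $C\cdot1\oplus A^{-1}V_1^-$ contains a nonzero resonant vector.
\end{lem}

\textbf{Proof}: At the point of Lemma~\ref{dict} this restates Lemma~\ref{tangent}: the $a_v$ extend by equivariance to a function $a\in V_\chi^D$ with $\theta[\tau]=a(\tau)\psi[\tau]$ for all $\tau$. For a plane, containing a nonzero resonant vector is a closed condition, and the point is generic. So the assertion holds on all of $C[G]^\times\times e_DI$. Finally, (\ref{res}) is unchanged when a multiple of $e_D$ is added to $t$. $\Box$

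\section{Resonant directions}

We are now free to specialize $A$ and $t$. In this section ``general'' means outside a proper closed subset. We study the following property, which does not depend on the choice of $c$:
\begin{equation}\tag{R}
\text{for all $(A,t)$, every element of $A^{-1}V_1^-$ is resonant at $(A,t)$.}
\end{equation}

\begin{lem}\label{step1}
If $f(\chi)=0$, then \textup{(R)} holds.
\end{lem}

\textbf{Proof}: Suppose not. Let $\mathcal R$ be the set of triples $(A,t,\varphi)$, with $\varphi\in V_1^-$, for which $\psi=1+A^{-1}\varphi$ is resonant. The function 1 is not resonant when $t=e_G$. So for a general triple neither $1$ nor $A^{-1}\varphi$ is resonant, and Lemma~\ref{planes} gives a scalar $y\neq0$ with $(A,t,y\varphi)\in\mathcal R$. Hence $\mathcal R$ has codimension at most one.

Write $t=se_G+t'$ with $s\in C$ and $t'\in e_DI$. The determinant $\delta$ of the operator $a\mapsto a\cdot t\psi-t(a\psi)$ on $V_\chi^D$ vanishes on $\mathcal R$. It is monic in $s$, because $e_G\psi=1$ and $e_GV_\chi=0$. So $\mathcal R$ contains the zero set of a factor $\delta_0$ of $\delta$ which is monic in $s$ of positive degree.

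At $\varphi=0$, $\delta$ is a product of polynomials $\det(s-t'\mid\rho^D)$, with $\rho$ an irreducible constituent of $V_\chi$ and $\rho^D\neq0$. These are characteristic polynomials of generic matrices, hence irreducible. Fix a $\rho$ whose polynomial divides $\delta_0|_{\varphi=0}$. Choose $0\neq\xi\in\rho^D$ and a linear form $\lambda$ on $\rho$ with $\lambda(\xi)=1$. Let $P\in e_DI$ act on $\rho$ as the projection $\xi'\mapsto\lambda(\xi')\xi$, and as zero on the other irreducible representations.

Then $(A,e_G+P,0)\in\mathcal R$ for every $A$. Here (\ref{res}) says that $a=Pa$ and $(1+c)Aa=0$, so $(1+c)A\xi=0$. As $A$ is arbitrary, $c$ acts as $-1$ on $\rho$.

Now take $A=1$ and $t'=P$. At $\varphi=0$ the polynomial $\delta_0$ has the root $s=1$, so for general $\varphi$ it has a root $s\ne0$. For this root, (\ref{res}) gives a nonzero odd function $\theta=a(1+\varphi)$ with
\[\theta\,(s+P\varphi)=(1+\varphi)\,P\theta.\]
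The functions $\varphi$, $P\varphi$ and $P\theta$ are also odd. Comparing odd parts gives $s\theta=P\theta$, so $s=1$. Comparing even parts then gives $\theta\cdot(P\varphi-\varphi)=0$. Thus $(P\varphi)(\sigma)=\varphi(\sigma)$ for some complex $\sigma$.

There are finitely many $\sigma$, so one of them serves for all $\varphi\in V_1^-$ and all $\lambda$. Taking $\varphi=\varphi_\sigma$, we find an embedding $\iota:\rho\to V_1$ with $\iota(\xi)(\sigma)\neq0$. Taking $\varphi=\iota(\xi')$, we get $\iota(\xi')(\sigma)=\lambda(\xi')\,\iota(\xi)(\sigma)$ for all $\xi'\in\rho$. So $\lambda$ is unique, and $\dim\rho=1$. But a character of $G$ occurring in both $V_1$ and $V_\chi$ restricts on $H$ to both $1$ and $\chi$, a contradiction. $\Box$

\medskip
To disprove (R) we need some terminology. Let $J$ be the normal subgroup of $G$ generated by $c$, so that $HJ=\G(F/K^+)$. For complex $\sigma$, let $H_\sigma$ be the group generated by $H$ and $\sigma^{-1}c\sigma$. Together these groups generate $HJ$. Call the cosets $\tau H_\sigma$ the \textit{$\sigma$-fibres}. They are the components of the graph on $G/H$ with edges $\{g\sigma H,gc\sigma H\}$, $g\in G$. So the translates of $\varphi_\sigma$ span the functions in $V_1$ with sum zero on each $\sigma$-fibre. This has two consequences.
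\begin{itemize}
\item[(F1)] If the prime $D\tau H$ is not a union of $\sigma$-fibres, then $(t\varphi_\sigma)(\tau)\neq0$ for general $t$.
\item[(F2)] The linear form $\lambda_{\tau,\sigma}(B)=((1+c)B\varphi_\sigma)(\tau)$ on $C[G]$ is zero exactly when $\tau H\cup c\tau H$ is a $\sigma$-fibre. This means that $\tau$ is complex, $H_\tau=H_\sigma$, and $[H_\sigma:H]=2$.
\end{itemize}
Say that $\theta$ \textit{follows} $\psi$ if $\theta[\tau]$ and $\psi[\tau]$ are linearly dependent for every $\tau$. If $\psi$ is resonant and has no zero row, then $\theta=a\psi$ is a nonzero element of $A^{-1}V_\chi^-$ which follows $\psi$.

\begin{lem}\label{step2}
Suppose that $[K:K^+]\geq3$, or that $[K:K^+]=2$ and every prime above $p$ splits in $K/K^+$. If \textup{(R)} holds, then every double coset $D\tau(\ker\chi)$ is a union of cosets of $J$.
\end{lem}

\textbf{Proof}: Fix a complex $\sigma$. We first show that $\theta_\sigma$ follows $\varphi_\sigma$ for all $t$.

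Call a prime \textit{closed} if it is a union of $\sigma$-fibres. Let $U$ be the set of $\tau$ outside $\sigma H\cup c\sigma H$ with $\lambda_{\tau,\sigma}=0$. By (F2) it is a union of $\sigma$-fibres. Let $\Phi\subset G$ consist of the real cosets of $H$ and one coset from each complex pair. We can arrange that $\sigma\in\Phi$, and that every closed prime not contained in $U$ meets $\Phi\setminus U$. Indeed, form the graph whose vertices are the primes and whose edges are the complex pairs outside $U$. A closed prime not contained in $U$ either has a real coset or has degree at least 2. Any finite graph has an orientation in which the in-degree and out-degree of each vertex differ by at most 1. Put the tails of the edges in $\Phi$, after reversing all of them if necessary to get $\sigma\in\Phi$.

On $V_1$ and $V_\chi$, let $Q$ be the projection onto the functions supported on $\Phi$, along the odd functions. Take $A=1+B$, with $B$ in the open set where $1+B$ and $1+QB$ are invertible. The condition $(1+c)A\theta=0$ says that $(1+QB)\theta$ is odd, and this odd function agrees with $\theta$ outside $\Phi$. Put
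\[\psi_B=(1+QB)^{-1}\varphi_\sigma,\qquad\theta_B=(1+QB)^{-1}\theta_\sigma.\]

For general $(B,t)$, the rows of $\psi_B$ are nonzero except possibly at closed primes contained in $U$. For primes which are not closed, this follows from (F1) at $B=0$. Any other closed prime contains some $\tau\in\Phi\setminus U$. Either $\tau\in\sigma H$, or the term of $\psi_B(\tau)$ linear in $B$ is a nonzero multiple of $\lambda_{\tau,\sigma}\neq0$.

Next consider all $\psi=(1+QB)^{-1}\varphi$ with $\varphi\in V_1^-$ vanishing on $U$. A general member of this family has no zero row. Only closed primes contained in $U$ need checking. If there is one, then $[H_\sigma:H]=2$, and our hypothesis gives $[K:K^+]\ge3$. So there is a complex $\sigma'$ with $H_{\sigma'}\neq H_\sigma$. By (F2), $\varphi_{\sigma'}$ vanishes on $U$, and $\lambda_{\tau,\sigma'}\neq0$ for $\tau\in U\cap\Phi$. Taking $\varphi=\varphi_{\sigma'}$ therefore makes these rows nonzero.

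By (R), a general member of the family is followed by a nonzero $\theta\in A^{-1}V_\chi^-$ which vanishes on $U\setminus\Phi$, as $\psi$ does. The existence of such a $\theta$ is a closed condition, so one exists for $\psi=\psi_B$ too. For general $(B,t)$, this $\theta$ also vanishes at each $\tau$ outside $U\cup\Phi\cup c\sigma H$, since there $\psi_B(\tau)=0$ and $\psi_B[\tau]\neq0$. So $\theta$ is a multiple of $\theta_B$. Thus $\theta_B$ follows $\psi_B$ for general $(B,t)$, hence for all $(B,t)$, and $B=0$ gives our claim.

Both $\theta_\sigma$ and $\varphi_\sigma$ take the value 1 at $\sigma$, so their rows at $\sigma$ are equal for all $t$. That is, $\theta_\sigma-\varphi_\sigma$ vanishes on $D\sigma$ and has sum zero on each set $gD\sigma$. Put $j=\sigma^{-1}c\sigma$ and $\mathfrak Q=\sigma^{-1}\mathfrak P$. The first statement shows that $\chi$ is trivial on the stabilizer of $\mathfrak Q$ in $H$. We can therefore define a function on the primes of $F$ above $p$ by
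\[h\mathfrak Q\longmapsto\chi(h)^{-1}-1\qquad(h\in H),\]
and by zero outside $H\mathfrak Q$. The second statement says that this function is invariant under $j$. So $j$ preserves the orbit $(\ker\chi)h\mathfrak Q$ whenever $\chi(h)\ne1$.

As $c$ and $\sigma$ vary, $\mathfrak Q$ is any prime above $p$ and $j$ is any complex conjugation outside $H$. The complex conjugations in $H$ lie in $\ker\chi$. Hence $J$ preserves every orbit of $\ker\chi$ on the primes above $p$, which is the assertion. $\Box$

\begin{lem}\label{step3}
Under the hypothesis on $K$ of Lemma~\ref{step2}, \textup{(R)} is false.
\end{lem}

\textbf{Proof}: Assume (R). Lemma~\ref{step2} shows that no prime above $p$ splits in $K/K^+$, so $[K:K^+]\geq3$. It also shows that every $a\in V_\chi^D$ is constant on the cosets of $J$. There is a nonzero such $a$, so $\chi$ extends to a character of $HJ/J$, and
\begin{equation}\label{twist}
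\theta_\sigma(\sigma g)=\chi(g)^{-1}\varphi_\sigma(\sigma g)\quad(g\in HJ),\qquad a\varphi_\sigma=a(\sigma)\theta_\sigma.
\end{equation}

Apply (R) with $A=1+\epsilon B$ and $\psi=A^{-1}\varphi$, where $\varphi\in V_1^-$. The linear map $a\mapsto(1+c)A(a\psi)$ has nonzero kernel. It is zero at $\epsilon=0$, since $a\varphi$ is odd. Divide it by $\epsilon$ and set $\epsilon=0$. We find that for all $B$ and $\varphi$ there is a nonzero $a\in V_\chi^D$ with
\begin{equation}\label{first}
(1+c)B(a\varphi)=a\cdot(1+c)B\varphi.
\end{equation}
Put $\mu_{\tau,\sigma}(B)=((1+c)B\theta_\sigma)(\tau)$. By (\ref{twist}), for $g\in G$ the number $\mu_{\tau,\sigma}(g)$ is a root of unity times the integer $\lambda_{\tau,\sigma}(g)$.

Suppose first that $[H_\sigma:H]\geq3$ for some complex $\sigma$. Take $\varphi=\varphi_\sigma$ and $B$ general. By (F2), $(1+c)B\varphi$ vanishes nowhere, so (\ref{first}) forces $a(\sigma)\ne0$. Evaluating (\ref{first}) at $\sigma$ gives $\mu_{\sigma,\sigma}=\lambda_{\sigma,\sigma}$. Let $j=\sigma^{-1}c\sigma$. The group $H$ does not fix the coset $jH$, and it is generated by its elements outside $\ker\chi$. So there is an $h\in H$ with $hjH\neq jH$ and $\chi(h)\neq1$. At $B=\sigma h\sigma^{-1}$ we have $\lambda_{\sigma,\sigma}=1$ and $\mu_{\sigma,\sigma}=\chi(h)$, a contradiction.

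Otherwise $[H_\sigma:H]=2$ for all complex $\sigma$, and we can choose $\sigma_1,\sigma_2$ with $H_{\sigma_1}\neq H_{\sigma_2}$. Write $\lambda_{ik}$ and $\mu_{ik}$ for the forms with $\tau=\sigma_i$ and $\sigma=\sigma_k$. By (F2), $\lambda_{ii}=\mu_{ii}=0$, while $\lambda_{12}$ and $\lambda_{21}$ are nonzero. Take $B$ general and $\varphi$ a general combination of $\varphi_{\sigma_1}$ and $\varphi_{\sigma_2}$. Again $(1+c)B\varphi$ vanishes nowhere, so $a(\sigma_1)$ and $a(\sigma_2)$ are not both zero. Evaluating (\ref{first}) at $\sigma_1$ and $\sigma_2$ gives
\[a(\sigma_2)\mu_{12}(B)=a(\sigma_1)\lambda_{12}(B),\qquad a(\sigma_1)\mu_{21}(B)=a(\sigma_2)\lambda_{21}(B).\]
Hence $\mu_{12}\mu_{21}=\lambda_{12}\lambda_{21}$ as polynomials in $B$. By unique factorization, $\mu_{21}$ is a nonzero multiple of a form taking integer values on $G$. But for $h\in H$ the element $\sigma_1h\sigma_1^{-1}$ fixes $\varphi_{\sigma_1}$, so by (\ref{twist})
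\[\mu_{21}(g\sigma_1h\sigma_1^{-1})=\chi(h)\,\mu_{21}(g)\qquad(g\in G).\]
Thus $\chi$ takes rational values, which is impossible for a nontrivial character of odd order. $\Box$

\medskip
Call a character of $\Gamma$ \textit{cyclotomic} if it factors through $\G(\Kc/K)$.

\begin{lem}\label{step4}
Suppose $[K:K^+]=2$ and some prime above $p$ does not split in $K/K^+$. If \textup{(R)} holds, then $\chi$ is cyclotomic.
\end{lem}

\textbf{Proof}: Here every $H_\sigma$ equals $HJ$. Each fibre consists of two cosets of $H$, and the non-split primes are those which are unions of fibres. Every $\psi\in A^{-1}V_1^-$ takes opposite values on the two cosets of a fibre. The restriction of $a\in V_\chi^D$ to a prime is determined up to a scalar. So for each fibre $E$ in a non-split prime, the restriction of $a\psi$ to $E$ lies in a space $W_E$ of dimension at most one, independent of $A$, $t$, $\psi$ and $a$.

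For general $A$ and $\varphi\in V_1^-$, the function $\psi=A^{-1}\varphi$ vanishes nowhere. By (R) it is followed by a nonzero $\theta\in A^{-1}V_\chi^-$ with $\theta|_E\in W_E$ for all such $E$. This is a closed condition, so it holds for all $(A,t,\varphi)$.

Choose $c$ and a complex $\sigma$ lying in a non-split prime. Take $t$ general and $A$ general in $C[J]$. The group $J$ acts on $\varphi_\sigma$ by signs, so we may take $\psi=\varphi_\sigma$. By (F1), $\theta$ vanishes on the split primes. Since $A$ preserves the functions supported on each fibre, some nonzero $W_E$ is killed by $(1+c)A$. There are finitely many $E$, so one $W_E\neq0$ is killed by all of $(1+c)C[J]$.

The odd functions supported on $E$ form at most a line. So $W_E$ is spanned by some $\theta_\tau$ and is stable under $J$. Let $j=\tau^{-1}c\tau$ and $\chi^j(h)=\chi(jhj)$. For $h\in H\cap J$, the element $\tau h\tau^{-1}$ multiplies the values of $\theta_\tau$ at $\tau$ and $c\tau$ by $\chi(h)$ and $\chi^j(h)$ respectively. Hence $\chi/\chi^j$ is trivial on $H\cap J$. As $j\in J$, this character is fixed by $j$. It is also inverted by $j$ and has odd order, so $\chi=\chi^j$.

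Finally, by Lemma~\ref{dict} the involution of $K/K^+$ acts as $-1$ on $Z_1/C\kappa$, hence on $\G(\Kt/\Kc)$. So $\chi$ is trivial on that group. $\Box$

\section{$p$-rational and cyclotomic fields}

We can now prove the main result. The characters not covered by Section~4 are handled by following an arc to higher order.

\medskip
\textbf{Proof of Theorem \ref{main}}: By Theorem~\ref{div} and Corollary~\ref{dec} it suffices to prove (1). Lemmas~\ref{step1}, \ref{step3} and \ref{step4} show that $f$ is nonzero at every character of finite order which is not cyclotomic. Suppose $f(\chi)=0$. By the same lemmas, either $\chi=1$, or $\chi$ is cyclotomic and $K$ is as in Lemma~\ref{step4}. If $\chi=1$, let $w$ be any prime in $S$. If $\chi\ne1$, then since $K$ is not exceptional we can choose $w\in S$ with $\chi(\Gamma_w)\neq1$.

Return to the point $(A,t)$ of Lemma~\ref{dict}. Choose $c$ and $\tau_1,\dots,\tau_r$ as in Lemma~\ref{basis}, with primes $v_i=D\tau_iH$ and $v_1=w$. Each $\ell_{\tau_i}$ is a linear form on $\hm(K_{v_i}^\times,C)$ which kills $\kappa$. Among such forms, the evaluations at elements of the pro-$p$-completion of $K_{v_i}^\times$ are Zariski dense. By Lemma~\ref{basis} we can therefore find such elements $y_i$, killed by $\kappa$, with two properties:
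\begin{itemize}
\item[(a)] The $y_i$ form a basis of the dual of $Z_1/C\kappa$.
\item[(b)] If $\chi\ne1$, the $y_i$ with $\chi(\Gamma_{v_i})=1$, together with the remaining $\ell_{\tau_i}$, form a basis of the dual of $Z_\chi$.
\end{itemize}
In (b), $y_i$ is placed at the prime of $L$ below $\tau_i^{-1}\mathfrak P$, whose completion is $K_{v_i}$.

Let $\Pi\subset Z_1$ be the common kernel of $y_2,\dots,y_r$. It is a plane defined over $\q_p$ and containing $\kappa$. Let $\eta=\chi\exp\Psi$ be given by Lemma~\ref{arc}. We claim that $\eta$ is nontrivial on every $\Gamma_v$. Otherwise $\Psi$ is a multiple of a nonzero $\psi_0:\Gamma\to\zp$ which kills $\Gamma_v$. The power series $f(\chi\cdot(1+T)^{\psi_0})$ is then zero, so $f$ vanishes at $\chi\zeta^{\psi_0}$ for every $p$-power root of unity $\zeta$. For $\zeta$ of large order this character is not cyclotomic, a contradiction.

By Lemma~\ref{arc} there is a nonzero solution $(b,(\beta_v))$ with $\beta_w=0$, and the claim shows that $b\neq0$. The leading coefficient of $b$ is a nonzero cocycle $\gf\to C(\chi)$ vanishing on $\gf_w$. By the choice of $w$ it is not a coboundary, so it restricts to a nonzero $\theta\in Z_\chi$.

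If $\chi(\Gamma_v)\neq1$, this cocycle is a coboundary on the abelian group $\gf_v$, so the rows of $\theta$ above $v$ are zero. If $\chi(\Gamma_{v_i})=1$ and $i\geq2$, then $\eta(y_i)=1$, so $b(y_i)=0$ and $\theta(y_i)=0$. For $\chi\neq1$, property (b) now gives $\theta=0$. For $\chi=1$, property (a) shows that $\theta$ is a multiple of $\kappa$, and it vanishes on $\Gamma_w$, so again $\theta=0$. This contradiction completes the proof. $\Box$

\medskip
\textit{Remark}: For exceptional $K$, the proof shows that a zero of $f$ of finite order must be a nontrivial cyclotomic character which is trivial on every $\Gamma_v$. We do not know how to exclude these finitely many characters.

\medskip
\textbf{Proof of Corollary \ref{rat}}: If $\g_K$ is free then $\g_K^{ab}$ is torsion free, so $K^{lc}\subset\Kt$. Open subgroups of $\g_K$ are free, so every finite extension $K'$ of $K$ in $\Omega_K$ is $p$-rational. It remains to see that $K'$ is not exceptional.

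Suppose $[K':K'^+]=2$. Then $[K:K^+]=2$ and $K'=KK'^+$. The plus part of $\g_K^{ab}=\Gamma$ is $\zp$, so $\g_{K^+}\simeq\zp$. The maximal totally real subfield of $\Omega_K$ is a pro-$p$-extension of $K^+$ unramified outside $p$, so it is $(K^+)^{cyc}$. Hence $K'\subset\Kc$. If every prime above $p$ splits in $K/K^+$, the same is true in $K'/K'^+$. If not, some prime above $p$ does not split in the first layer of $\Kc/K$, and so does not split in $\Kc/K'$. In both cases Theorem~\ref{main} applies to $K'$. $\Box$

\medskip
We end with the setting of \cite{Mc} and \cite{Ma}. Write $H_K$ for the $p$-Hilbert class field of $K$.

\begin{cor}\label{one}
Suppose $K$ is not exceptional and has only one prime above $p$. Then $f(1)$ divides $[H_K\Kt:\Kt]$.
\end{cor}

\textbf{Proof}: The group $\G(K^{lc}\Kt/\Kt)$ is the image in $\G(K^{lc}/K)$ of the torsion subgroup of $\g_K^{ab}$. The inertia group in $\G(K^{lc}/K)$ of the prime above $p$ is isomorphic to $\zp$, so it meets this image trivially. The image therefore embeds in $\G(K^{lc}\cap H_K/K)$, and it is a quotient of $\G(H_K\Kt/\Kt)$. $\Box$

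\medskip
For example, let $K=\q(\zeta_{p^n})$ with $p$ satisfying Vandiver's conjecture. Then $p$ does not divide the class number of $K^+$. Kummer theory shows that the minus part of $\g_K^{ab}$ has $r_2$ generators. This is its rank, so it is torsion free. Since $\G(H_K/K)$ is a quotient of this minus part, $H_K\subset\Kt$, and Corollary~\ref{one} gives Greenberg's conjecture for $K$. The conditions on $\lambda_p$ and on the local units in \cite[Theorem 1]{Ma} are thus not needed.

\end{document}
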